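\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\cM}{\mathcal M}

\begin{document}

\begin{center}
{\Large\bfseries
Large circuit-cocircuit intersections force\\[2pt] all small even sizes
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Oxley's circuit-cocircuit intersection conjecture predicted that the
intersection sizes of a matroid descend in steps of two. Fu recently
refuted it with the matroid of the extended binary Golay code.
We determine which sizes a large intersection does force.
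For every positive even integer $t$, every matroid with a sufficiently
large circuit-cocircuit intersection has one of size exactly $t$.
No odd integer has this property. The statement was previously known for
$t\leq4$, for binary matroids when $t=6$, and for regular matroids.
The proof assumes neither representability nor connectivity.
\end{abstract}

\section{Introduction}
Matroids in this paper are finite, and undefined terms are as in
Oxley~\cite{Oxley2011}. We write $r$ and $\cl$ for rank and closure, and
abbreviate $Z\cup\{e\}$ and $Z-\{e\}$ to $Z+e$ and $Z-e$.
For a matroid $M$, let
\[
 S(M)=\{|C\cap D|: C\text{ is a circuit and }D\text{ is a cocircuit of }M\}
\]
be the set of sizes of its \emph{circuit-cocircuit intersections}.

The fact that $1\notin S(M)$ is called \emph{orthogonality}.
The binary matroids are those for which $S(M)$ contains no odd number
\cite[Theorem~9.1.2]{Oxley2011}, and Seymour~\cite{Seymour1976} showed that
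$3\in S(M)$ for every other matroid. Oxley~\cite{Oxley1984} showed that
$4\in S(M)$ whenever $\max S(M)\geq4$. He later proposed a general rule for
passing from larger sizes to smaller ones.

\begin{conjecture}[{\cite[Conjecture~15.9.5]{Oxley2011}}]\label{conj:oxley}
If $k\in S(M)$ and $k\geq4$, then $k-2\in S(M)$.
\end{conjecture}

The conjecture holds for graphic matroids by Kingan~\cite{Kingan1999}, for
regular matroids by Kingan and Lemos~\cite{KinganLemos2006}, and for
$k\leq7$ by Shin~\cite{Shin2021,Shin2023}.
Kingan~\cite{Kingan1999} also showed that $6\in S(M)$ whenever $M$ is binary
and $\max S(M)\geq6$. However, Fu~\cite{Fu2026} has shown that the
conjecture is false: the matroid of the extended binary Golay code has
$S(M)=\{0,2,4,6,8,12\}$.

This counterexample leaves open the question behind the theorems of Oxley
and Kingan: which sizes are forced by a large intersection?
In particular, it was not known whether a size such as six or ten can be
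absent from matroids with arbitrarily large intersections.
We answer the question for all sizes and all matroids.

\begin{theorem}\label{thm:main}
For every positive even integer $t$, there is an integer $f(t)$ such that
every matroid with a circuit-cocircuit intersection of size at least $f(t)$
has circuit-cocircuit intersections of each of the sizes $2,4,\ldots,t$.
\end{theorem}

No odd size is forced, because binary matroids have arbitrarily large
intersections. For example, in the graph on $\mathbb Z_{2m}$, $m\geq3$, with
edges $\{i,i+1\}$ and $\{i,i+2\}$, the edges of the first kind form both a
cycle and a bond. By Theorem~\ref{thm:main}, the set of intersection sizes
occurring in any class of matroids is either finite or contains every
positive even integer. Also, for each even $k$, Conjecture~\ref{conj:oxley}
can fail at $k$ only in matroids with $\max S(M)<f(k-2)$.
Our function $f$ is computable but very large. We do not determine its
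order of growth, or whether a large odd intersection forces the small odd
sizes beyond three.

The proof treats a matroid with a fixed basis as though it were a matrix.
In a matroid with no intersection of size $t$, a parity argument bounds the
size of circuits in triangular submatrices. This bound converts a large
fundamental circuit into a long chain of cocircuits. If a large
circuit-cocircuit intersection passes through such a chain, its blocks are
joined by many short paths, and these paths give a triangular circuit that
is too large. The case in which all fundamental circuits are small follows
from a theorem of Galvin, Rival and Sands~\cite{GRS1982} on induced paths.

\section{Triangular sequences and length bounds}

Fix an even integer $t\geq4$, and let $\cM$ be the class of matroids $M$ with
$t\notin S(M)$. All bounds below may depend on $t$.
A circuit of $M/K\backslash L$ extends to a circuit of $M$ by elements of
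$K$, and a cocircuit extends to a cocircuit by elements of $L$.
Hence $\cM$ is minor-closed. It does not contain $U_{t-1,2t-2}$.

A \emph{cycle} is a union of circuits. If $Z$ is a cycle of $M$, then $Z-F$
is a cycle of $M/F$. The intersection of a cycle with a separator is a
cycle, and a cycle of nullity one is a circuit.

Let $Y$ be a basis of a matroid $M$, and call its elements \emph{rows}.
The \emph{support} of $e\notin Y$ is the set $\supp(e)\subseteq Y$ for which
$\supp(e)+e$ is a circuit. For $R\subseteq Y$ and $W\subseteq E(M)-Y$, put
\[
 M_R=M/(Y-R),\qquad \rho(R,W)=r_{M_R}(W).
\]
The matroid $M_R$ has basis $R$, and the support of $e$ in it is
$\supp(e)\cap R$. The function $\rho$ plays the part of the rank of a
submatrix, as in Schrijver's linking systems~\cite{Schrijver1979}.
For fixed $W$, the map $R\mapsto\rho(R,W)$ is the rank function of
$(M|(Y\cup W))^*|Y$, which we call the \emph{row matroid} of $W$.
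In particular,
\begin{equation}\label{eq:subadd}
 \rho(R\cup R',W)\leq\rho(R,W)+\rho(R',W).
\end{equation}
If $\rho(R_0,A)=|R_0|=|A|$, then $Y-R_0$ is a basis of $M/A$. Passing to this
matroid and basis is \emph{pivoting} on $(R_0,A)$. The new function is
\begin{equation}\label{eq:pivot}
 \rho'(R,W)=\rho(R\cup R_0,W\cup A)-|A|,
\end{equation}
and supports that avoid $R_0$ do not change.

We consider triples $(M,Y,X)$, where $X\subseteq E(M)-Y$ is a set of
\emph{columns}. There may be elements that are neither rows nor columns.
The \emph{fundamental graph} of the triple is the bipartite graph on
$Y\cup X$ that joins each column to the rows in its support.
The triple is \emph{$d$-bordered} if $M=N/A$, where $N\in\cM$, $|A|\leq d$,
the set $Y\cup A$ is a basis of $N$, and
\[
 X\cap\cl_N(Y)=\emptyset.
\]
This property is preserved by contracting rows and by deleting elements that
are not rows. Pivoting on $s$ rows and $s$ columns gives a
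$(d+s)$-bordered triple.

A \emph{triangular sequence} is a sequence $(y_1,a_1),\ldots,(y_m,a_m)$ of
pairs of a row and a column such that $y_j\in\supp(a_j)$, and
$y_i\notin\supp(a_j)$ whenever $i<j$. For $R=\{y_1,\ldots,y_m\}$, the columns
$a_1,\ldots,a_m$ form a basis of $M_R$, and in that matroid
$\cl(\{a_j,\ldots,a_m\})=\cl(\{y_j,\ldots,y_m\})$ for every $j$.
The first lemma uses the parity of $t$ to bound the fundamental circuits of
such a basis.

\begin{lemma}\label{lem:triangular}
Let $(y_j,a_j)_{j=1}^m$ be a triangular sequence in a $d$-bordered triple
$(M,Y,X)$, where $d\geq1$, and let $R=\{y_1,\ldots,y_m\}$.
For every element $q\notin Y\cup\{a_1,\ldots,a_m\}$, the circuit of $M_R$
contained in $\{q,a_1,\ldots,a_m\}$ has fewer than $2td$ elements besides $q$.
\end{lemma}

\begin{proof}
Discard each pair whose column is not in the circuit, and contract its row.
The circuit becomes a cycle of nullity one, so it remains a circuit.
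We may therefore assume that $\{q,a_1,\ldots,a_m\}$ is a circuit of $M_R$.
Suppose that $m\geq2td$.

Write $M=N/A$ as in the definition. In $N/(Y-R)$, the fundamental circuit of
each $a_j$ with respect to $R\cup A$ meets $A$. Choose $p\in A$ lying in at
least $2t$ of these circuits, and call the corresponding columns
\emph{counted}. Let $N'=N/((Y-R)\cup(A-p))$, so that $N'/p=M_R$.

For $0\leq j\leq m$, the set
\[
 B_j=\{p,a_1,\ldots,a_j,y_{j+1},\ldots,y_m\}
\]
is a basis of $N'$. Let $C_j$ be the fundamental circuit of $q$ and $D_j$ the
fundamental cocircuit of $p$ with respect to $B_j$.
Put $\varepsilon_j=1$ if $p\in C_j$, or equivalently if $q\in D_j$, and put
$\varepsilon_j=0$ otherwise.
In $M_{\{y_1,\ldots,y_j\}}$ the columns $a_{j+1},\ldots,a_m$ are loops, so
$\{q,a_1,\ldots,a_j\}$ is a cycle of nullity one. Thus $C_j$ contains this
set. For $l>i$, the column $a_l$ has the same fundamental circuit with respect
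to $B_i$ as with respect to $B_0$. Hence $a_l\in D_i$ exactly when $a_l$ is
counted. For $i<j$, it follows that
\[
 |C_j\cap D_i|=\varepsilon_i+\varepsilon_j
 +|\{l:i<l\leq j,\ a_l\text{ is counted}\}|.
\]
Let $\eta_0=\varepsilon_0$, and let $\eta_k=\varepsilon_j$ when $a_j$ is the
$k$th counted column. Since $N'\in\cM$,
\begin{equation}\label{eq:parity}
 l-k+\eta_k+\eta_l\ne t\qquad(0\leq k<l\leq2t).
\end{equation}
Taking $l=k+t-1$ gives $\eta_{k+t-1}=\eta_k$ for $0\leq k\leq t+1$.
For $0\leq k\leq t-2$, the pairs $(k,k+t)$ and $(k+1,k+t-1)$ in
\eqref{eq:parity} now show that $\eta_k+\eta_{k+1}$ is neither $0$ nor $2$.
So $\eta_0,\ldots,\eta_{t-1}$ alternate. As $t-1$ is odd, this contradicts
$\eta_{t-1}=\eta_0$.
\end{proof}

Two configurations produce circuits of this kind.
First, let $x_0,y_1,x_1,\ldots,y_m,x_m$ be an induced path in the fundamental
graph of any triple, with set of rows $R=\{y_1,\ldots,y_m\}$.
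The sequence $(y_j,x_j)_{j=1}^m$ is triangular, and each
$\{x_{j-1},y_j,x_j\}$ is a cocircuit of the restriction of $M_R$ to the path.
By orthogonality,
\begin{equation}\label{eq:path}
 \{x_0,\ldots,x_m\}\text{ is a circuit of }M_R.
\end{equation}

Second, a \emph{route} is a sequence $y_1,W_1,y_2,\ldots,W_m,y_{m+1}$, with
$m\geq1$, of distinct rows $y_j$ and sets of columns $W_j$, such that for
every $j\leq m$:
\begin{enumerate}
\item[(R1)] the support of each column in $W_j$ contains $y_j$ and none of
$y_1,\ldots,y_{j-1}$;
\item[(R2)] either $W_j=\{a\}$ and $y_{j+1}\in\supp(a)$, or
$|W_j|=\rho(\{y_j,y_{j+1}\},W_j)=2$.
\end{enumerate}
In the second case of (R2), $W_j$ is a \emph{fork}.
Every row of a route lies in the support of one of its columns.

\begin{lemma}\label{lem:route}
In a $d$-bordered triple, where $d\geq1$, every induced path of the
fundamental graph has at most $2td$ columns, and every route has at most
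$2td$ forks.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:path} and
Lemma~\ref{lem:triangular}.

Given a route, choose $q\in W_1$ with $y_2\in\supp(q)$.
For $j=2,\ldots,m+1$, we construct a triangular sequence with set of rows
$R\subseteq\{y_2,\ldots,y_{j-1}\}$ that uses a column from every fork among
$W_2,\ldots,W_{j-1}$. The set $Z$ consisting of its columns and $q$ will be a
circuit of $M_R$ that is independent in $M_{R+y_j}$.
For $j=2$, take the empty sequence.

To pass from $j$ to $j+1$, work in $M_{R+y_j+y_{j+1}}$. There $\cl(Z)$ is a
hyperplane that avoids $y_{j+1}$, and $W_j$ lies on the line spanned by $y_j$
and $y_{j+1}$. If $W_j$ is not a fork and $y_j\notin\cl(Z)$, then $Z$ is
independent in $M_{R+y_{j+1}}$, and we keep the sequence.
Otherwise, (R2) shows that $Z\cup W_j$ spans the line, so some $a\in W_j$
lies outside $\cl(Z)$. Append $(y_j,a)$ to the sequence.
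In $M_{R+y_j}$, the set $Z+y_j$ is a circuit and $a$ is parallel to $y_j$.
Hence $Z+a$ is a circuit of $M_{R+y_j}$, and it is independent in
$M_{R+y_j+y_{j+1}}$.

The final sequence uses every fork except possibly $W_1$, so
Lemma~\ref{lem:triangular} gives the bound.
\end{proof}

\section{Chains of cocircuits}

Long triangular sequences exist after a pivot of bounded size.
The next lemma is a variant of the triangularization of two disjoint bases
by Geelen and Nelson~\cite[Lemma~3.3]{GeelenNelson2017}, and uses the covering
argument of \cite[Lemma~2.1]{GeelenNelson2017}. We include a proof because the
bound on the number of contracted columns is essential here.

\begin{lemma}\label{lem:pivot}
For every $m$, there is an integer $n$ with the following property.
If $(M,Y,X)$ is a triple with $M\in\cM$ and $r(X)\geq n$, then pivoting on at
most $t-2$ rows and columns gives a triple with a triangular sequence of
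length $m$.
\end{lemma}

\begin{proof}
We find integers $n_{t-1},\ldots,n_0$, in this order, such that the conclusion
holds whenever there are an $s$-element set $R_0$ of rows and an independent
set $V_0$ of at least $n_s$ columns with $M_{R_0}|V_0$ uniform of rank $s$.
The case $s=0$ is the lemma. Since $U_{t-1,2t-2}\notin\cM$, we may take
$n_{t-1}=2t-2$.

Let $s\leq t-2$, and take $n_s$ sufficiently large. We construct
$V_0\supseteq V_1\supseteq\cdots\supseteq V_m$ with $|V_m|>s$.
Given $V_{j-1}$, its row matroid has rank $|V_{j-1}|>s$. Hence there is a row
$y_j$ such that $M_{R_0+y_j}|V_{j-1}$ has rank $s+1$. In this matroid, let $U$
be a maximal set on which the restriction is uniform of rank $s+1$.
If $|U|\geq n_{s+1}$, we are done. Otherwise, every element of $V_{j-1}-U$ is
spanned by $s$ elements of $U$, so the matroid has a hyperplane $V_j$ with
\[
 |V_j|\geq(|V_{j-1}|-n_{s+1})\Big/\binom{n_{s+1}}{s}.
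\]
Choose $a_j\in V_{j-1}-V_j$.

Finally, let $A$ consist of $s$ elements of $V_m$, and pivot on $(R_0,A)$.
The value of $\rho(R_0+y_i,A+a_j)$ is $s$ for $i<j$ and $s+1$ for $i=j$.
By \eqref{eq:pivot}, the sequence $(y_j,a_j)_{j=1}^m$ is triangular after the
pivot.
\end{proof}

A \emph{chain} of length $n$ is a sequence $y_0,B_1,y_1,\ldots,B_n,y_n$ of
distinct rows and disjoint nonempty sets of columns, called \emph{blocks},
such that
\[
 D(y_i,y_j)=\{y_i,y_j\}\cup B_{i+1}\cup\cdots\cup B_j
\]
is a cocircuit whenever $i<j$. The reverse of a chain is a chain.
We write $(u,v]$ for the interval $\{u+1,\ldots,v\}$.
The length bounds of the previous section force a chain whenever some
support is large.

\begin{lemma}\label{lem:chain}
For every $n$, there is an integer $g(n)$ with the following property.
Let $(M,Y,X)$ be a $1$-bordered triple with exactly one element $q$ outside
$Y\cup X$. If $\supp(q)=Y$ and $r(X)\geq g(n)$, then $M$ has a chain of
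length $n$.
\end{lemma}

\begin{proof}
Put $c=2t^2$. By Lemma~\ref{lem:pivot}, pivoting on some $(R_0,A)$ gives a
$(t-1)$-bordered triple with a triangular sequence $(y_j,a_j)$ as long as we
wish. By Ramsey's theorem, we may pass to a long subsequence on which
\[
 \rho(\{y_j\},\{a_i\})=\lambda\quad(i<j),\qquad
 \rho(\{y_k,y_l\},\{a_i,a_j\})=\mu\quad(i<j<k<l)
\]
for constants $\lambda$ and $\mu$. Contract the rows outside this subsequence.
The elements that are neither rows nor columns now form the set $Q=R_0+q$,
and $|Q|<t$. Since $Y+q$ is a circuit of $M$, the remaining rows together with
$Q$ form a cycle. Thus every remaining row lies in the support of an element
of $Q$.

If $\lambda=0$, then each $a_j$ is parallel to $y_j$, and an element of $Q$
with largest support contradicts Lemma~\ref{lem:triangular}.
If $\lambda=1$ and $\mu=2$, then
$y_3,\{a_1,a_2\},y_6,\{a_4,a_5\},y_9,\ldots$ is a route that contradicts
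Lemma~\ref{lem:route}. Hence $\lambda=\mu=1$.

Put $b_j=a_{2j-1}$, rename $y_{2j}$ as $y_j$, and contract the other rows.
We obtain a contraction $M'$ of $M$ with rows $y_1,\ldots,y_m$, where $m$ is
as large as we wish, and $\supp(b_j)=\{y_j,\ldots,y_m\}$.
Since $\mu=1$, the rows $y_{j+1},\ldots,y_m$ are parallel in the row matroid
of $\{b_j,b_{j+1}\}$. Therefore
\begin{equation}\label{eq:fan}
 \{b_j,y_j,b_{j+1}\}\ \ (j<m)\quad\text{and}\quad\{b_m,y_m\}
 \quad\text{are circuits of }M'.
\end{equation}
For an element $e$ that is not a row, let $\sigma(e)$ be the minimal set of
indices such that $\{b_j:j\in\sigma(e)\}$ spans $e$.
By Lemma~\ref{lem:triangular}, $|\sigma(e)|\leq c$.
For an interval $I=(u,v]\subseteq(1,m]$, let $k(I)$ be the maximum of
$|\sigma(x)\cap I|$ over all columns $x$.

We claim that if $k(I)\geq2$ and $I$ is divided into $c+1$ consecutive
intervals, then $k$ is smaller on one of them. Otherwise, for each $l$ there
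is a column $x_l$ such that $\sigma(x_l)\cap I$ has $k(I)$ elements, all in
the $l$th interval. Let $\alpha_l<\gamma_l$ be the two smallest.
Contract the rows other than $y_u,\ldots,y_v$, and pivot on
$(\{y_u\},\{b_u\})$. The resulting triple is $t$-bordered.
By \eqref{eq:fan}, the contracted set has the same closure in $M'$ as
$\{b_j:j\notin I\}$. So $b_{u+1},\ldots,b_v$ now form a basis, the set
$\sigma(x_l)\cap I$ indexes the fundamental circuit of $x_l$, and
$\{b_j,\ldots,b_v\}$ has the same closure as $\{y_j,\ldots,y_v\}$ for $j\in I$.
It follows that $y_{\alpha_l}$ is the first row in the supports of both $x_l$
and $b_{\alpha_l}$. In the row matroid of these two columns,
$\{y_{u+1},\ldots,y_j\}$ has rank one for $\alpha_l\leq j<\gamma_l$ and rank
two for $j=\gamma_l$. Thus $\{y_{\alpha_l},y_{\gamma_l}\}$ has rank two, and
\[
 y_{\alpha_1},\{x_1,b_{\alpha_1}\},y_{\gamma_1},\{b_{\gamma_1}\},
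 y_{\alpha_2},\{x_2,b_{\alpha_2}\},y_{\gamma_2},\ldots,y_{\gamma_{c+1}}
\]
is a route with $c+1$ forks. This contradicts Lemma~\ref{lem:route} and proves
the claim.

Start with a long interval that avoids the at most $ct$ indices in
$\bigcup_{e\in Q}\sigma(e)$. At most $c$ applications of the claim, with
nearly equal parts, give a subinterval $I=(u,v]$ with $|I|=n$ and $k(I)=1$.
For $j\in I$, let $B_j$ be the set of columns $x$ with $j\in\sigma(x)$.
These sets are disjoint, and $b_j\in B_j$. For $u\leq i<j\leq v$, contract from
$M'$ the rows $y_{i+1},\ldots,y_{j-1}$ and all $b_l$ with $l\notin(i,j]$.
By \eqref{eq:fan}, the result has rank one, and its nonloops are $y_i$, $y_j$
and the columns in $B_{i+1}\cup\cdots\cup B_j$. These form a cocircuit of a
contraction of $M$, and hence of $M$.
\end{proof}

\section{Circuit-cocircuit intersections}

An \emph{envelope} is a matroid $N$ with a partition $(X,Y)$ of its ground set
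such that $X$ is both a circuit and a cocircuit and $Y$ is independent.
Suppose that a circuit $C$ and a cocircuit $D$ of a matroid meet in a nonempty
set $X$. Contract $C-X$, and then restrict to $X$ together with a basis $Y$ of
the hyperplane complementary to $D$. The result is an envelope, which we call
an \emph{envelope of $(C,D)$}. This reduction goes back to
Oxley~\cite{Oxley1984}. The name is adapted from Shin~\cite{Shin2023}, who
also uses the partitions defined next.

For distinct $x,x'\in X$, there is a unique set $\varphi(x,x')\subseteq Y$ for
which $\{x,x'\}\cup\varphi(x,x')$ is a circuit. We say that $y\in Y$
\emph{separates} $x$ from $x'$ if $y\in\varphi(x,x')$.
This fails exactly when $x$ and $x'$ are parallel in $N/(Y-y)$, so each $y$
partitions $X$ into classes. The envelope is \emph{$n$-layered} if $X$ has a
partition into nonempty blocks $B_1,\ldots,B_n$, and there are
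$y_1,\ldots,y_{n-1}\in Y$, such that the classes of $y_j$ are
\[
 B_1\cup\cdots\cup B_j\quad\text{and}\quad B_{j+1}\cup\cdots\cup B_n.
\]

Our aim is to bound $n$ for envelopes in $\cM$. Fix an $n$-layered envelope
$N\in\cM$, choose $q\in B_1$ and $p\in B_n$, and put $M=N/\{p,q\}$.
The elements of $X-\{p,q\}$ are the columns.
For each $u$, the set $Y-y_u$ is a basis of $M$, because
$y_u\in\varphi(p,q)$. With respect to this basis,
\begin{equation}\label{eq:support}
 \supp(x)=
 \begin{cases}
 \varphi(x,q)&\text{if }x\in B_1\cup\cdots\cup B_u,\\
 \varphi(x,p)&\text{if }x\in B_{u+1}\cup\cdots\cup B_n.
 \end{cases}
\end{equation}
For $v>u$, the fundamental cocircuit of $y_v$ is therefore
\begin{equation}\label{eq:cocircuit}
 D(y_u,y_v)=\{y_u,y_v\}\cup B_{u+1}\cup\cdots\cup B_v.
\end{equation}
Orthogonality with $X$ gives $|B_j|\geq2$ for $1<j<n$.

Let $I=(u,v]$, where $1\leq u<v<n$, and put $K_I=Y-\{y_u,\ldots,y_v\}$.
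A column is \emph{outside} $I$ if it lies in no $B_j$ with $j\in I$.
By \eqref{eq:support}, its support is then contained in $K_I$.
Let $M^I$ be the restriction of $M$ to $K_I$ and the columns outside $I$.
With basis $K_I$, it is $2$-bordered. If $I'\subseteq I$, then $M^I$ is a
restriction of $M^{I'}$ and $K_I\subseteq K_{I'}$. So the columns of $M^I$ have
the same supports in $M^{I'}$, and every route in $M^I$ is a route in $M^{I'}$.

Choose $b_j\in B_j$ for each $j\in I$. The sequence $(y_j,b_j)_{j\in I}$ is
triangular with respect to $Y-y_u$, so $K_I$ is a basis of
\[
 L=M/\{b_j:j\in I\}\backslash\{y_u,\ldots,y_v\}.
\]
The columns of $L$ form a circuit. Those outside $I$ have the same supports
as in $M^I$, and for $j\in I$ a column $x\in B_j-b_j$ has support
$\varphi(x,b_j)$. Let $G_I$ be the fundamental graph of $L$.
The next lemma shows that a bounded number of supports cannot separate all
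the blocks of a long interval in this graph.

\begin{lemma}\label{lem:link}
For every positive integer $a$, there is an integer $\ell(a)$, independent of
$N$, with the following property. Let $|I|\geq\ell(a)$, let $A$ be a nonempty
set of at most $a$ columns outside $I$, and let $H$ be the union of their
supports. Then $G_I-H$ has a path from a column in $B_\alpha$ to a column in
$B_\gamma$, for some distinct $\alpha,\gamma\in I$.
\end{lemma}

\begin{proof}
Put $m=2a\,g(t^2+1)$, $\ell(a)=5tm+m+2$ and $K=K_I$.
Suppose that there is no such path. We shall find a second chain whose rows
lie in $H$, and use both chains to produce an intersection of size $t$.

For $j\in I$, let $\Gamma_j$ be the set of columns in the components of
$G_I-H$ that meet $B_j-b_j$. These sets are nonempty and disjoint, and
$\Gamma_j-B_j$ lies outside $I$. Each $\Gamma_j$ is the intersection of a cycle
of $L/H$ with a separator. Hence, in $L$,
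\begin{equation}\label{eq:nullity}
 \rho(K-H,\Gamma_j)\leq|\Gamma_j|-1.
\end{equation}

We choose distinct indices $j_1,\ldots,j_m\in I$ and induced paths
$P_1,\ldots,P_m$ of $G_I-H$, each with at most $5t$ columns.
At step $i$, let $F_i$ be the closure in $L_H$ of the columns of
$P_1,\ldots,P_{i-1}$. Let $U$ be the union of the sets $\Gamma_j$ over the
indices not yet used, of which there are at least $5tm+2$.
If $U\subseteq F_i$, then \eqref{eq:subadd} and \eqref{eq:nullity} give
\[
 r_L(U)\leq\rho(H,U)+\rho(K-H,U)\leq5tm+|U|-(5tm+2).
\]
This is impossible, since $U$ is contained in a circuit of $L$.
So for some unused index $j_i$, the set $\Gamma_{j_i}$ is not contained in
$F_i$. Let $P_i$ be a shortest path in $G_I-H$ from $B_{j_i}-b_{j_i}$ to a
column outside $F_i$. It is induced, only its last column lies outside $F_i$,
and all its columns except the first lie outside $I$.
By Lemma~\ref{lem:route} applied to $M^I$, it has at most $4t+1$ columns.

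Let $R_i$ and $W_i$ be the sets of rows and columns of $P_i$, let $e_i$ be its
first column, and put $R=\bigcup_iR_i$ and $W=\bigcup_iW_i$.
Then $W$ is independent in $L_{H\cup R}$. Indeed, suppose that it contains a
circuit $Z$, and let $i$ be largest with $Z\cap W_i\ne\emptyset$.
In $L_{R_i}$, the set $Z$ is a cycle, $W_i$ is a circuit by \eqref{eq:path},
and the columns of $W-W_i$ are loops. Hence $W_i\subseteq Z$.
But then $Z$ is a cycle of $L_H$ with exactly one element outside the flat
$F_i$, which is impossible.

Return to $M$ with its basis $K\cup J$, where $J=\{y_j:j\in I\}$.
The set $O=W-\{e_1,\ldots,e_m\}$ lies outside $I$, and the paths arrange $R$
and $O$ in a triangular sequence. Pivot on $(R,O)$ to obtain $M^\circ=M/O$,
with basis $Y^\circ=(K-R)\cup J$ and function $\rho^\circ$.
Put $V=\{e_i,b_{j_i}:1\leq i\leq m\}$. By the previous paragraph,
$W\cup\{b_j:j\in I\}\cup(K-H-R)$ is independent in $M$, so
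$\rho^\circ(H\cup J,V)=2m$. On the other hand, $O\cup(K-R)$ spans $K$ in $M$,
and $K+b_{j_i}$ spans $e_i$. Thus $\rho^\circ(J,V)\leq m$, and
\eqref{eq:subadd} gives $\rho^\circ(H,V)\geq m$.
Consequently there are $x\in A$, with support $T\subseteq H$, and a set $V'$
equal to $\{e_1,\ldots,e_m\}$ or $\{b_{j_1},\ldots,b_{j_m}\}$, such that
\[
 \rho^\circ(T,V')\geq\frac{m}{2a}=g(t^2+1).
\]
The column $x$ is isolated in $G_I-H$, so $x\notin O$. Its support avoids $R$
and is therefore still $T$ in $M^\circ$.

For $u\leq i<j\leq v$, the cocircuit $D(y_i,y_j)$ in \eqref{eq:cocircuit}
avoids $O$, so it is a cocircuit of $M^\circ$. In particular, $y_v$ lies in the
support of every column of $V'$. Let $M^1=M^\circ|(Y^\circ\cup V'\cup\{x\})$.
Since $M^1_T=M^1_{T+y_v}/y_v$, the triple $(M^1_T,T,V')$ is $1$-bordered.
Lemma~\ref{lem:chain} gives a chain of length $t^2+1$ in $M^1_T$, and hence in
$M^1$, with rows in $T$ and blocks in $V'$.

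Choose one column from each block of this second chain. These columns lie in
distinct blocks $B_j$. By the Erd\H{o}s--Szekeres theorem, after reversing the
second chain if necessary, some $t+1$ of them, say $c_0,\ldots,c_t$, occur in
this order both along the second chain and along $B_1,\ldots,B_n$.
For even $i\leq t$, let $w_i=y_j$, where $c_i\in B_j$. For odd $i<t$, let $w_i$
be a row of the second chain between the blocks containing $c_i$ and
$c_{i+1}$. Put
\[
 E'=(Y^\circ-\{w_0,\ldots,w_t\})\cup\{x,c_0,\ldots,c_t\}.
\]
Taking cocircuits from the two chains alternately, we have
\begin{equation}\label{eq:series}
 D(w_{i-1},w_{i+1})\cap E'=\{c_i,c_{i+1}\}\qquad(1\leq i<t).
\end{equation}
The support of $x$ contains $w_1$ but not $w_0$, while the support of $c_0$
contains $w_0$. Hence $M^1_{\{w_0,\ldots,w_t\}}/\{x,c_0\}$ has rank $t-1$, and
$\{c_1,\ldots,c_t\}$ is dependent in it. So $M^1$ has a circuit
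$C\subseteq E'$ that meets $\{c_1,\ldots,c_t\}$. By \eqref{eq:series} and
orthogonality, $C$ contains all of $c_1,\ldots,c_t$. Since $t$ is even,
$D(w_0,w_t)$ is a cocircuit of $M^\circ$, and it meets $C$ in exactly these $t$
elements. This contradicts $M^\circ\in\cM$.
\end{proof}

Each path supplied by Lemma~\ref{lem:link} adds a fork to the front of a route.
This gives the required bound on the number of layers.

\begin{proposition}\label{prop:layers}
There is an integer $n$ such that $\cM$ contains no $n$-layered envelope.
\end{proposition}

\begin{proof}
Let $n$ be large, suppose that $N\in\cM$ is $n$-layered, and keep the notation
above. For $f=0,1,\ldots,4t+1$, we construct an interval $I_f=(u,v]$ and a route
in $M^{I_f}$ with $f$ forks and at most $5tf+1$ columns, whose first row is
$y_w$ for some $w>v$. With $\ell=\ell(5t(4t+1)+2)$, the intervals will satisfy
\begin{equation}\label{eq:length}
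 |I_{f+1}|\geq\frac{|I_f|-\ell-1-4t}{4t+1},
\end{equation}
so every step is possible when $n$ is large enough. The last route contradicts
Lemma~\ref{lem:route}.

Begin with $I_0=(1,n-3]$ and the route $y_{n-2},\{c\},y_{n-1}$, where
$c\in B_{n-2}$. Given $I_f=(u,v]$ and its route, put $u_1=v-\ell$ and
$I=(u_1,v]$, and choose $q'\in B_{u_1}$. Apply Lemma~\ref{lem:link} to $I$, with
$A$ consisting of $q'$ and the columns of the route. The set $H$ then contains
$\varphi(q',q)$ and all rows of the route. Among the paths of the kind given by
the lemma, take a shortest one,
\[
 x_0,z_1,x_1,\ldots,z_s,x_s,
 \qquad x_0\in B_\alpha,\quad x_s\in B_\gamma,\quad\alpha<\gamma.
\]
It is induced, and $x_1,\ldots,x_{s-1}$ lie outside $I$. Hence $s-1\leq4t$ by
Lemma~\ref{lem:route}. Choose $I_{f+1}=(u',v']\subseteq(u,u_1-1]$ satisfying
\eqref{eq:length} so that every $x_i$ lies outside $I_{f+1}$.

Call $x_i$ \emph{near} if it lies in $B_{v'+1}\cup\cdots\cup B_{u_1}$.
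If no $x_i$ is near, put
\[
 h=0,\qquad y=y_\alpha,\qquad W=\{x_0,b_\alpha\}.
\]
Otherwise, let $h$ be largest such that $x_h$ is near, and put
\[
 y=y_{u_1},\qquad W=\{x_h,q'\}.
\]
In both cases, $z_{h+1}$ separates the two columns of $W$. In the second case
this holds because it separates $x_h$ from $q$ but, lying outside $H$, does not
separate $q'$ from $q$. The row $y$ does not separate the columns of $W$ from
each other, but separates both from $p$. By \eqref{eq:support}, it lies in both
of their supports in $M^{I_{f+1}}$. Contract all rows of $M^{I_{f+1}}$ except
$y$ and $z_{h+1}$. Then $W+z_{h+1}$ is a cycle, so $W$ spans $z_{h+1}$, whereas
$z_{h+1}$ spans neither column of $W$. Thus $\rho(\{y,z_{h+1}\},W)=2$.

Let $k>h$ be least such that $z_k$ separates some $c\in B_\gamma$ from $p$.
Such a $k\leq s$ exists because $z_s$ separates $x_s$ from $b_\gamma$.
We claim that the sequence
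\[
 y,\ W,\ z_{h+1},\ \{x_{h+1}\},\ \ldots,\ z_{k-1},\ \{x_{k-1}\},\ z_k,\ \{c\},
\]
followed by the old route, is a route in $M^{I_{f+1}}$.
We have checked (R1) and (R2) for $W$.
For $h<i<k$, the column $x_i$ is not near, so it has the same support in
$M^{I_{f+1}}$ as in $M^I$. This support avoids $y$, since $y\notin K_I$, and
meets the induced path in $\{z_i,z_{i+1}\}$.
The support of $c$ is $\varphi(c,p)$. It contains $z_k$ and avoids
$z_{h+1},\ldots,z_{k-1}$. Since $u_1<\alpha<\gamma\leq v<w$, it also contains
$y_w$ and avoids $y$.
Finally, the old rows and the supports of the old columns lie in $H$, which
contains none of $y,z_{h+1},\ldots,z_k$. This proves the claim.

The new route has one more fork and at most $4t+3\leq5t$ more columns.
Its first row is $y_\alpha$ or $y_{u_1}$, and $\alpha>u_1>v'$.
This completes the step.
\end{proof}

Proposition~\ref{prop:layers} and Lemma~\ref{lem:chain} bound the supports in an
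envelope. To bound the envelope itself, we use the following theorem of
Galvin, Rival and Sands~\cite{GRS1982}: for all $m$ and $\Delta$, there is an
integer $h$ such that every graph with a path on $h$ vertices has an induced
path on $m$ vertices or a subgraph isomorphic to $K_{\Delta,\Delta}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any envelope, the circuit $\{x,x'\}\cup\varphi(x,x')$ meets $X$ in two
elements. So every matroid with a nonempty circuit-cocircuit intersection has
one of size two. It now suffices to show, for each even $t\geq4$, that the
intersections in $\cM$ have bounded size. We can then take $f(t)$ larger than
the bounds for $4,6,\ldots,t$.

Let $X$ be a nonempty circuit-cocircuit intersection of a matroid in $\cM$,
and let $N\in\cM$ be a corresponding envelope, with partition $(X,Y)$.
Contracting an element of $Y-\cl(X)$ leaves an envelope, so we may assume that
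$X$ is spanning. Choose $p\in X$ and put $M=N/p$. The triple $(M,Y,X-p)$ is
$1$-bordered, and $X-p$ is a spanning circuit of $M$.
Let $n$ be given by Proposition~\ref{prop:layers}, and put $\Delta=g(n)$.

Suppose that a column $q$ has support $T$ with $|T|\geq\Delta$.
The set $X-\{p,q\}$ spans $M_T$, so Lemma~\ref{lem:chain} applies to
$(M_T,T,X-\{p,q\})$. It gives a chain $y_0,B_1,\ldots,B_n,y_n$, whose cocircuits
are cocircuits of $N$. Put $X'=B_1\cup\cdots\cup B_n$, and take an envelope
$N'$ of $(X,D(y_0,y_n))$. It is a restriction of $N/(X-X')$, in which every
$D(y_i,y_j)$ is still a cocircuit. For $0<j<n$, the cocircuit $D(y_0,y_j)$ meets
the hyperplane complementary to $D(y_0,y_n)$ only in $y_j$. Hence $y_j$ lies in
every basis of this hyperplane, and so belongs to $N'$.
By orthogonality with $D(y_0,y_j)$ and $D(y_j,y_n)$, the element $y_j$ separates
two elements of $X'$ if and only if exactly one of them lies in
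$B_1\cup\cdots\cup B_j$. Thus $N'$ is $n$-layered, a contradiction.

Every column therefore has degree less than $\Delta$ in the fundamental graph
$G$ of $(M,Y,X-p)$, and $G$ has no subgraph $K_{\Delta,\Delta}$.
By Lemma~\ref{lem:route}, it has no induced path on $4t+2$ vertices.
Hence it has no path on $h$ vertices, where $h$ depends only on $t$.

Let $U$ be a set of fewer than $h$ vertices of $G$. At most $h\Delta$
components of $G-U$ contain a neighbour of a column in $U$. Each other
component is also a component of $G-(U\cap Y)$. It contains a column, because
$X-p$ is spanning and so every row has a neighbour. Its columns therefore form
a nonempty cycle of $M/(U\cap Y)$. These cycles are disjoint, and $X-p$ has
nullity at most $1+|U\cap Y|\leq h$ in that matroid. Thus $G-U$ has at most
$h(\Delta+1)$ components.

Finally, take a depth-first spanning forest of $G$. A vertex together with its
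ancestors forms a set $U$ of fewer than $h$ vertices, and its children lie in
distinct components of $G-U$. So the forest has height less than $h$, at most
$h(\Delta+1)$ roots, and at most $h(\Delta+1)$ children at each vertex.
This bounds the number of vertices of $G$, and hence $|X|$, in terms of $t$.
\end{proof}

\end{document}
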